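\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\AR}{\mathcal{A}(\R)}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\io}[1]{\iota_{\langle #1\rangle}}
\newcommand{\edl}{\operatorname{edl}}
\newcommand{\edh}{\operatorname{edh}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Exp}{\mathrm{Exp}}
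\newcommand{\DExp}{\text{2-Exp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\dps}{\mathrm{dp}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\ANF}{\mathtt{ANF}}
\newcommand{\SAST}{\mathtt{SAST}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\sy}[1]{\mathsf{#1}}

\title{Tracing Callers: A Short Soundness Proof of the Dependency Pair
Framework for Expected Innermost Runtime Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Annotated dependency pairs allow a modular analysis of the expected innermost
runtime of probabilistic term rewrite systems. Kassing, Spitzer, and Giesl proved
this framework sound by several inductive constructions on annotated trees. We
give a shorter proof. The redex of an innermost step is introduced by the last
earlier step at or above its position, which we name its \emph{caller}. One lemma
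about callers says exactly which steps are counted by the framework. It yields the
chain criterion at once and replaces the inductive constructions for the processors.
We also sharpen the bound of the reduction pair processor and correct the
statement of the probability removal processor.
\end{abstract}

\section{Introduction}

A \emph{probabilistic term rewrite system} (PTRS) models a randomized program on
tree-shaped data \cite{BG05,ADY20}. Its \emph{expected innermost runtime
complexity} measures the expected number of call-by-value steps as a function of
the input size, under the worst resolution of non-determinism. If this number is
finite for every input, the system is \emph{strongly almost-surely terminating}
($\SAST$).

Kassing, Spitzer, and Giesl \cite{KSG25} bound this complexity with
\emph{annotated dependency pairs} (ADPs). They mark the function calls in
right-hand sides, count the steps at marked symbols, and simplify the resulting
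counting problem by \emph{processors}. Their main result is that this method is
sound: the initial counting problem has exactly the complexity of the PTRS (the
\emph{chain criterion}), and this complexity is at most the largest bound reported
by the processors in a proof tree.

Their proofs follow the marks forwards through a rewrite tree, with different
invariants for different transformations. We look backwards from a single step
instead. Innermost rewriting only moves or copies normal forms, so the root
symbol of a redex still stands where some right-hand side put it. Whether it is
marked can be read off from that right-hand side and from the steps that evaluated
its arguments. No invariant on terms is needed.

\medskip\noindent\textbf{Related Work:}
Dependency pairs are due to Arts and Giesl \cite{AG00}. ADPs were introduced for
almost-sure termination in \cite{KDG24,KG25}. The framework, processors, and
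theorems considered here come from \cite{KSG25}, which contains the only earlier
proof that we know.

Tracing a redex to its origin is a classical idea. The closest precedents are the
progenitors of Moser and Schnabl \cite{MS11}, the chain trees of Noschinski, Emmes,
and Giesl \cite{NEG13}, and the derivation trees of Avanzini and Moser \cite{AM16}.
Bounding the uses of a rule by those of its predecessors goes back to \cite{NEG13},
and treating paths of the dependency graph separately to Hirokawa and Moser
\cite{HM11}. These works are non-probabilistic. Our contribution is to define the
call structure on the probabilistic rewrite tree itself, from positions alone. It
is then shared by all annotations of that tree and characterizes the counted steps
exactly. For the reduction pair processor we use the standard ranking argument of
\cite{BG05,ADY20}, as does \cite{KSG25}.

\medskip\noindent\textbf{Main Results of the Paper:}
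\begin{itemize}
\item We derive the chain criterion (Thm.~\ref{thm:chain}) and the soundness of
the framework (Thm.~\ref{thm:main}), both at full strength, from a short lemma on
callers (Lemma~\ref{lem:caller}).
\item We also prove soundness of all six processors of \cite{KSG25}. Four are
unchanged. For reduction pairs, the doubly exponential bound improves to an
exponential one. For probability removal, the printed statement is too strong
(Remark~\ref{rem:pr}), and we prove a corrected one.
\end{itemize}

\noindent\textbf{Structure:}
Sect.~\ref{sec:prelim} fixes notation. Sect.~\ref{sec:adp} introduces callers and
states the main theorem, and Sect.~\ref{sec:proc} treats the processors.
Sect.~\ref{sec:comp} compares the two proofs. App.~\ref{app} contains all proofs.
They use no result of \cite{KSG25} or of the other cited papers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Term Rewriting}

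We use the notation of \cite{BN98} for terms over a finite signature. The size of
$t$ is $|t|$, and $\varepsilon$ is the root position. We write $\pi\le\pi'$ if
$\pi$ is above (a prefix of) $\pi'$, and $\pi<\pi'$ if it is strictly above.

Fix a set of rules. A \emph{redex} is an instance of a left-hand side, and a
\emph{normal form} is a term containing no redex. The set $\ANF$ consists of the
terms whose proper subterms are normal forms. Roots of left-hand sides are
\emph{defined symbols}, and all other symbols are \emph{constructors}. A term is
\emph{basic} if its root is its only occurrence of a defined symbol. These notions
depend only on the set of redexes.

An \emph{innermost} step rewrites a redex $\ell\sigma\in\ANF$. Then $\sigma$ maps
the variables of $\ell$ to normal forms. So for every term $r$ whose variables
occur in $\ell$:
\begin{equation}\label{eq:N}
\text{if $(r\sigma)|_\rho$ is not a normal form, then $\rho$ is a non-variable
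position of $r$.}\tag{N}
\end{equation}

Complexities are ordered by
$\Pol_0\sqsubset\Pol_1\sqsubset\dots\sqsubset\Exp\sqsubset\DExp\sqsubset\Fin\sqsubset\omega$.
For a non-decreasing $f:\mathbb N\to[0,\infty]$, let $\iota(f)$ be the least one
that applies to $f$. Here $\Pol_a$ means $O(n^a)$, $\Exp$ means
$O(2^{\mathrm{poly}(n)})$, $\DExp$ means $O(2^{2^{\mathrm{poly}(n)}})$, $\Fin$
means finite everywhere, and $\omega$ always applies. We write $\oplus$ for the
maximum, an empty maximum being $\Pol_0$. Note that
$\iota(f+g)=\iota(f)\oplus\iota(g)$.

\subsection{Probabilistic Rewriting}

A PTRS $\R$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where
$\ell$ is not a variable, the variables of each $r_j$ occur in $\ell$, and the
$p_j>0$ sum to $1$.

A \emph{rewrite sequence tree} (RST) is a possibly infinite tree whose nodes $v$
carry a probability $p_v$ and a term $t_v$. The root has probability $1$. We call
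the inner nodes \emph{steps}. A step $v$ comes with a position $\pi_v$, a rule
$\alpha_v=\ell_v\to\{p_1:r_1,\dots,p_k:r_k\}$, and a substitution $\sigma_v$ such
that $t_v|_{\pi_v}=\ell_v\sigma_v\in\ANF$. It has $k$ children, the $j$-th of which
carries $p_v\cdot p_j$ and $t_v[r_j\sigma_v]_{\pi_v}$. For a set $X$ of nodes, let
$p(X)=\sum_{v\in X}p_v$.

\begin{definition}[Expected Runtime Complexity]
The \emph{expected derivation length} $\edl(\T)$ of an RST $\T$ is $p(X)$ for the
set $X$ of all its steps. Let $\edh_\R(t)$ be the supremum of $\edl(\T)$ over the
RSTs starting with $t$, and let
\[
\iota_\R=\iota\bigl(n\mapsto\sup\{\edh_\R(t)\mid t\text{ basic},\ |t|\le n\}\bigr).
\]
As in \cite{KSG25}, $\R$ is $\SAST$ if $\iota_\R\sqsubseteq\Fin$.
\end{definition}

\section{Annotated Dependency Pairs}\label{sec:adp}

The definitions in Sect.~\ref{sec:problems} and~\ref{sec:framework} are those of
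\cite{KSG25}. Sect.~\ref{sec:callers} contains the new argument.

\subsection{ADP Problems}\label{sec:problems}

Each defined symbol $f$ has an \emph{annotated} copy $f^\sharp$, written in upper
case in examples. The term $t^\sharp$ is $t$ with its root annotated, and
$\flat(s)$ is $s$ without annotations. Substitutions never contain annotations.

\begin{definition}[ADPs]
An \emph{ADP} $\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ is a rule whose right-hand sides
$r_j$ may contain annotations, together with a \emph{flag} $m\in\{\true,\false\}$.
It applies to an annotated term $s$ at position $\pi$ if
$\flat(s|_\pi)=\ell\sigma\in\ANF$. This is an \emph{a-step} if $s$ is annotated at
$\pi$. The $j$-th result is $s[r_j\sigma]_\pi$ for an a-step and
$s[\flat(r_j)\sigma]_\pi$ otherwise. If $m=\false$, then all annotations strictly
above $\pi$ are erased as well.

The set $\AR$ of \emph{canonical ADPs} arises from $\R$ by annotating all defined
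symbols in right-hand sides and setting all flags to $\true$.
\end{definition}

\begin{definition}[Chain Trees, ADP Problems]
For a finite set $\PP$ of ADPs, a \emph{$\PP$-chain tree} is defined like an RST,
using these steps and starting with $t^\sharp$ for a basic term $t$. An \emph{ADP
problem} is a pair $\pr{\PP,\SSS}$ with $\SSS\subseteq\PP$. It is \emph{solved} if
$\SSS=\varnothing$. Let
\[
\edl_{\pr{\PP,\SSS}}(\T)=p(\{v\mid v\text{ is an a-step of $\T$ and }\alpha_v\in\SSS\}).
\]
From this, $\edh_{\pr{\PP,\SSS}}(t)$ and $\io{\PP,\SSS}$ are obtained in the same
way as for PTRSs.
\end{definition}

Clearly $\io{\PP,\XX\cup\XX'}=\io{\PP,\XX}\oplus\io{\PP,\XX'}$. Trees without steps
contribute nothing, so we ignore them.

Annotations and flags do not affect which steps are possible. A chain tree is
determined by its start term, its shape, and the triples
$(\pi_v,\alpha_v,\sigma_v)$. In particular, let $\PP'$ have the same redexes as
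$\PP$. For each step $v$ of a $\PP$-chain tree, choose $\alpha'_v\in\PP'$ and
$\sigma'_v$ such that $\alpha'_v\sigma'_v$ and $\alpha_v\sigma_v$ differ at most in
annotations and flag. These choices define a $\PP'$-chain tree with the same start
term, nodes, probabilities, and positions. We call it a \emph{relabeling}.

\subsection{Callers}\label{sec:callers}

The start term of a chain tree is basic, so the root step is an a-step at position
$\varepsilon$. Hence every other step has a caller in the following sense.

\begin{definition}[Caller]
Let $v$ be a non-root step. Its \emph{caller} is the last step $u$ before $v$ on
the path from the root such that $\pi_u\le\pi_v$. Write $\pi_v=\pi_u.\rho_v$, and
let $r_v$ be the right-hand side of $\alpha_u$ that is chosen on the way to $v$.
The set $\Arg(v)$ of \emph{argument steps} consists of the steps $w$ strictly
between $u$ and $v$ with $\pi_v<\pi_w$.

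We call $v$ \emph{intact} if $r_v$ is annotated at $\rho_v$ and all steps in
$\Arg(v)$ use ADPs with flag $\true$. The root also counts as intact. The
\emph{call chain} of $v$ is the sequence $v_0,\dots,v_n=v$ in which $v_0$ is the
root and $v_{i-1}$ is the caller of $v_i$.
\end{definition}

Callers, argument steps, and $\rho_v$ depend only on positions. So they are
unchanged by relabeling.

\begin{example}[Callers]
Take the canonical ADPs of the rules
$\sy{start}(x)\to\{1:\sy f(\sy{geo}(x))\}$,
$\sy{geo}(x)\to\{\frac12:\sy{geo}(\sy s(x)),\frac12:x\}$, and
$\sy f(\sy s(x))\to\{1:\sy f(x)\}$, a variant of an example in \cite{KSG25}. One
branch of a chain tree is
\[
\sy{Start}(\sy 0)\xrightarrow{u}\sy F(\sy{Geo}(\sy 0))
\xrightarrow{w}\sy F(\sy{Geo}(\sy s(\sy 0)))
\xrightarrow{w'}\sy F(\sy s(\sy 0))\xrightarrow{v}\sy F(\sy 0).
\]
Here $u$ calls $w$ and $v$, while $w$ calls $w'$. We have $\Arg(v)=\{w,w'\}$. If
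the $\sy{geo}$-ADP had the flag $\false$, then $v$ would not be intact.
\end{example}

\begin{lemma}[Caller Lemma]\label{lem:caller}
Let $v$ be a non-root step with caller $u$.
\begin{enumerate}
\item[(a)] $\rho_v$ is a non-variable position of $r_v$. Let
$s_v=\flat(r_v|_{\rho_v})$. The steps in $\Arg(v)$ rewrite $s_v\sigma_u$ below its
root to the redex $\ell_v\sigma_v$. In particular, $s_v$ and $\ell_v$ have the same
root, and $s_v\sigma_u$ is not a normal form.
\item[(b)] $v$ is an a-step iff $v$ is intact and $u$ is an a-step. Thus, the
a-steps are exactly the steps whose call chain consists of intact steps.
\end{enumerate}
\end{lemma}

With canonical ADPs, every step is intact. This is the whole reason for the chain
criterion.

\begin{theorem}[Chain Criterion]\label{thm:chain}
For every PTRS $\R$ and every basic term $t$, we have
$\edh_\R(t)=\edh_{\pr{\AR,\AR}}(t)$. Hence $\iota_\R=\io{\AR,\AR}$.
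\end{theorem}

For the processors we also need that a step cannot call too many others. Let
$d\ge1$ bound the number of annotations in any single right-hand side $r_j$ of
$\PP$.

\begin{lemma}[Counting Calls]\label{lem:count}
Let $X$ be a set of steps in a $\PP$-chain tree, and let $X'$ be the set of a-steps
whose caller is in $X$. Then $p(X')\le d\cdot p(X)$.
\end{lemma}

\subsection{ADP Framework}\label{sec:framework}

A \emph{processor} maps an ADP problem to a complexity $c$ and a finite set of ADP
problems.

\begin{definition}[Proof Tree]
A \emph{proof tree} is a finite tree whose nodes carry an ADP problem and a
complexity label. The label and the children of an inner node are the output of a
processor on its problem. (We represent an empty set of problems by one solved
child $\pr{\varnothing,\varnothing}$.) A leaf has the label $\Pol_0$ if its problem
is solved, and $\omega$ otherwise.

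Let $h(x)$ be the maximum label of the proper ancestors of a node $x$. Let $m(x)$
be the maximum, over the subtree at $x$, of the labels of inner nodes and the
actual complexities of the problems at leaves. The tree is \emph{well formed} if
every node $x$, with problem $\pr{\PP,\SSS}$, satisfies
\[
\text{(W1)}\quad\io{\PP,\SSS}\sqsubseteq h(x)\oplus m(x),\qquad\qquad
\text{(W2)}\quad\io{\PP,\PP\setminus\SSS}\sqsubseteq h(x).
\]
\end{definition}

\begin{definition}[Soundness]
The output $(c,\{\pr{\PP_1,\SSS_1},\dots,\pr{\PP_n,\SSS_n}\})$ is \emph{sound} for
$\pr{\PP,\SSS}$ if for every node $x$ carrying this problem in a well-formed proof
tree,
\[
\text{(S1)}\quad\io{\PP,\SSS}\sqsubseteq h(x)\oplus c\oplus\max_i\io{\PP_i,\SSS_i},\qquad
\text{(S2)}\quad\max_i\io{\PP_i,\PP_i\setminus\SSS_i}\sqsubseteq h(x)\oplus c.
\]
A processor is sound if all its outputs are.
\end{definition}

\begin{theorem}[Soundness of the ADP Framework]\label{thm:main}
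Let $\R$ be a PTRS, and consider a proof tree with $\pr{\AR,\AR}$ at its root.
\begin{enumerate}
\item[(a)] If the tree is built with sound processors, then it is well formed.
\item[(b)] If the tree is well formed, then $\iota_\R$ is at most its largest
label. So $\R$ is $\SAST$ if no label is $\omega$.
\end{enumerate}
\end{theorem}

The next lemma lets us forget about proof trees. An ADP \emph{weakens} $\alpha$ if
it arises from $\alpha$ by applying a substitution, erasing annotations, or setting
the flag to $\false$, in any combination (including none).

\begin{lemma}[Soundness Criteria]\label{lem:crit}
Let $\KK=\PP\setminus\SSS$. The following outputs are sound for $\pr{\PP,\SSS}$.
\begin{enumerate}
\item[(i)] $(c,\{\pr{\PP,\SSS\setminus\XX}\})$, if $\XX\subseteq\PP$ and
$\io{\PP,\XX}\sqsubseteq\io{\PP,\KK}\oplus c$.
\item[(ii)] $(\Pol_0,\{\pr{\PP_1,\SSS_1},\dots,\pr{\PP_n,\SSS_n}\})$, if each
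$\PP_i$ has the same redexes as $\PP$, each ADP in $\PP_i$ weakens one in $\PP$,
each ADP in $\PP_i\setminus\SSS_i$ weakens one in $\KK$, and
\begin{equation}\label{eq:star}
\io{\PP,\PP}\sqsubseteq\max_i\io{\PP_i,\PP_i}.\tag{$*$}
\end{equation}
\end{enumerate}
\end{lemma}

\section{ADP Processors}\label{sec:proc}

Throughout this section, the input is an ADP problem $\pr{\PP,\SSS}$, and $\ANF$
refers to $\PP$.

\subsection{Usable Rules Processor}

The \emph{usable symbols} form the least set that contains, ignoring their own
annotations,
\begin{itemize}
\item all symbols strictly below an annotation in a right-hand side of $\PP$, and
\item all symbols in the right-hand sides of usable ADPs.
\end{itemize}
Here an ADP is \emph{usable} if its flag is $\true$ and the root of its left-hand
side is usable. This unfolds the recursive definition in \cite{KSG25}. The point is
that an intact step has only usable argument steps.

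\begin{theorem}[Usable Rules Processor]\label{thm:ur}
Let $\PP'$ and $\SSS'$ arise from $\PP$ and $\SSS$ by setting the flag of every
non-usable ADP to $\false$. Then $(\Pol_0,\{\pr{\PP',\SSS'}\})$ is sound.
\end{theorem}

\subsection{Dependency Graph Processor}

Let $\np(\PP)$ consist of the ordinary rules $\ell\to\flat(r_j)$ for all ADPs
$\ell\to\{p_1:r_1,\dots,p_k:r_k\}^{\true}$ of $\PP$ and all $j$. For an ADP
$\alpha$ with left-hand side $\ell$, let $\dps(\alpha)$ contain the pair
$\ell^\sharp\to\flat(r_j|_\rho)^\sharp$ for each annotated position $\rho$ of each
right-hand side $r_j$. If there is no such position, let
$\dps(\alpha)=\{\ell^\sharp\to\bot\}$.

\begin{definition}[Dependency Graph, SCC-Prefix]
The nodes of the \emph{dependency graph} are the pairs in $\dps(\alpha)$ for
$\alpha\in\PP$. There is an edge from $\ell_1^\sharp\to t^\sharp$ to
$\ell_2^\sharp\to\dots$ if there are $\sigma_1,\sigma_2$ with
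$\ell_1\sigma_1,\ell_2\sigma_2\in\ANF$ such that $t^\sharp\sigma_1$ rewrites to
$\ell_2^\sharp\sigma_2$ by zero or more innermost $\np(\PP)$-steps.

An \emph{SCC} is a strongly connected component containing a cycle. An
\emph{SCC-prefix} is, for some SCC $\mathcal G$, a maximal set
$\JJ\supseteq\mathcal G$ whose nodes all reach $\mathcal G$ and are pairwise
comparable under reachability. (Every node reaches itself.)
\end{definition}

For an intact non-root step $v$ with caller $u$, let $D(v)$ be the pair
$\ell_u^\sharp\to s_v^\sharp$, which lies in $\dps(\alpha_u)$. The following lemma
turns call chains into walks in the graph.

\begin{lemma}[Calls Follow Edges]\label{lem:edge}
For every intact non-root step $v$, there is an edge from $D(v)$ to each pair in
$\dps(\alpha_v)$.
\end{lemma}

\begin{theorem}[Dependency Graph Processor]\label{thm:dg}
Let $\alpha|_\JJ$ arise from $\alpha$ by keeping just those annotations whose pair
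belongs to $\JJ$, and extend this notation to sets of ADPs. Then
$(\Pol_0,\{\pr{\PP|_\JJ,\SSS|_\JJ}\mid\JJ\text{ is an SCC-prefix}\})$ is sound.
\end{theorem}

\subsection{Reduction Pair Processor}

Let $\I$ interpret every symbol $f$, annotated or not, by a multilinear polynomial
$\I_f$ with coefficients in $\mathbb N$. It is a \emph{CPI} (complexity polynomial
interpretation) if all constructors are interpreted in the form
$a_1x_1+\dots+a_kx_k+b$ with $a_i\in\{0,1\}$. Let
$\I_\Sigma(s)=\sum_\pi\I(\flat(s|_\pi)^\sharp)$, where $\pi$ ranges over the
annotated positions of $s$.

Inequalities must hold for all natural values of the variables. As in the proof in
\cite{KSG25}, strict ones hold with a fixed margin $\eta>0$. Such a margin exists
automatically if the probabilities are rational, or if polynomials are compared
coefficientwise.

\begin{theorem}[Reduction Pair Processor]\label{thm:rp}
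Let $\PP_>\subseteq\PP$. Suppose that every ADP
$\alpha=\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ of $\PP$ satisfies
\begin{enumerate}
\item[(1)] $\I(\ell)\ge\sum_jp_j\,\I(\flat(r_j))$ if $m=\true$, and
\item[(2)] $\I(\ell^\sharp)\ge\sum_jp_j\,\I_\Sigma(r_j)$, strictly if
$\alpha\in\PP_>$.
\end{enumerate}
Let $c=\Pol_a$ if $\I$ is a CPI and all $\I_{f^\sharp}$ have degree at most $a$. If
$\I$ is not a CPI, let $c=\Exp$. Then $(c,\{\pr{\PP,\SSS\setminus\PP_>}\})$ is sound.
\end{theorem}

For non-linear constructor interpretations, \cite{KSG25} returns $\DExp$. That
version follows, since increasing $c$ preserves soundness.

\subsection{Knowledge Propagation Processor}

Let $\Pre(\alpha)$ be the set of all $\beta\in\PP$ with an edge from a pair in
$\dps(\beta)$ to a pair in $\dps(\alpha)$. Only these ADPs can call an a-step that
uses $\alpha$.

\begin{theorem}[Knowledge Propagation Processor]\label{thm:kp}
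If $\alpha\in\SSS$ and $\Pre(\alpha)\cap\SSS=\varnothing$, then
$(\Pol_0,\{\pr{\PP,\SSS\setminus\{\alpha\}}\})$ is sound.
\end{theorem}

\subsection{Probability Removal Processor}

Suppose that every ADP has the form $\alpha=\ell\to\{1:r\}^m$. Its \emph{dependency
tuple} is $\dt(\alpha)=\ell^\sharp\to[t_1^\sharp,\dots,t_n^\sharp]$, with one entry
$\flat(r|_\rho)^\sharp$ per annotated position $\rho$ of $r$.

A \emph{tuple tree} (a chain tree in the sense of \cite{NEG13}) has nodes labeled
by such a tuple and a substitution $\sigma$, where $\ell^\sharp\sigma$ is a normal
form of $\np(\PP)$. The children of a node are assigned to distinct entries
$t_i^\sharp$, and $t_i^\sharp\sigma$ rewrites by innermost $\np(\PP)$-steps to the
instantiated left-hand side of the corresponding child. For $\XX\subseteq\PP$, take
the supremum of the number of nodes with tuples from $\dt(\XX)$, over all tuple
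trees starting with $t^\sharp$ for a basic term $t$ of size at most $n$. Let
$\iota^{\dt}(\XX)$ be the complexity of this function of $n$.

\begin{theorem}[Probability Removal Processor]\label{thm:pr}
We have $\io{\PP,\SSS}\sqsubseteq\iota^{\dt}(\SSS)$. Hence $(c,\varnothing)$ is
sound whenever $\iota^{\dt}(\SSS)\sqsubseteq c$.
\end{theorem}

\begin{remark}\label{rem:pr}
The version in \cite{KSG25} passes $\KK=\PP\setminus\SSS$ to the tuple framework as
already counted. The resulting tuple problem has complexity $\Pol_0$ if
$\iota^{\dt}(\SSS)\sqsubseteq\iota^{\dt}(\KK)$, and $\iota^{\dt}(\SSS)$ otherwise.
This is claimed to equal $\io{\PP,\SSS}$. But let
\[
\KK=\{\sy f(x)\to\{1:\sy F(\sy a)\}^{\true},\ \ \sy a\to\{1:\sy b\}^{\false}\},
\qquad\SSS=\{\sy g\to\{1:\sy G\}^{\true}\}.
\]
Then $\io{\PP,\KK}=\Pol_0$, because evaluating $\sy a$ erases the annotation of
$\sy F$. However, $\iota^{\dt}(\KK)=\omega$, because $\sy a$ is a normal form of
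$\np(\PP)$. So the tuple problem has complexity $\Pol_0$, while
$\io{\PP,\SSS}=\omega$. Returning the valid tuple bound $\Pol_0$ violates (S1) in
the well-formed tree with root $\pr{\PP,\PP}$, root label $\Pol_0$, and child
$\pr{\PP,\SSS}$. By Thm.~\ref{thm:pr}, passing $\KK$ is safe at a node $x$ if
$\iota^{\dt}(\KK)\sqsubseteq h(x)$. The example does not affect
Thm.~\ref{thm:chain} or Thm.~\ref{thm:main}.
\end{remark}

\subsection{Rule Overlap Instantiation Processor}

Fix $\alpha\in\PP$ with left-hand side $\ell$. A \emph{site} of $\alpha$ is a term
$\flat(r_j|_\rho)$, where $\rho$ is an annotated position of a right-hand side
$r_j$ of $\alpha$. A \emph{narrowing substitution} of a site $s$ is a most general
unifier $\gamma$ of a non-variable subterm of $s$ and a variable-renamed left-hand
side $\ell'$ of $\PP$, such that $\ell\gamma,\ell'\gamma\in\ANF$.

Let $\delta_1,\dots,\delta_e$ be the narrowing substitutions of one chosen site. A
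site is \emph{captured} if each of its narrowing substitutions is an instance of
some $\delta_i$. Let $\alpha_0$ arise from $\alpha$ by erasing the annotations at
the roots of captured sites.

\begin{theorem}[Rule Overlap Instantiation Processor]\label{thm:roi}
Let $N=\{\alpha_0,\alpha\delta_1,\dots,\alpha\delta_e\}$ and
$\PP'=(\PP\setminus\{\alpha\})\cup N$. Let $\SSS'=(\SSS\setminus\{\alpha\})\cup N$
if $\alpha\in\SSS$, and $\SSS'=\SSS$ otherwise. Then
$(\Pol_0,\{\pr{\PP',\SSS'}\})$ is sound.
\end{theorem}

\section{Comparison}\label{sec:comp}

The proof in \cite{KSG25} constructs new trees node by node three times.
\begin{itemize}
\item For the chain criterion, it maintains an inclusion between sets of positions
and treats the converse inequality separately. Here, every step is intact, which
gives the equality directly.
\item For the dependency graph, it maintains recursively defined sets of ``junk''
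positions and then estimates the lost steps, keeping $\SSS$ and
$\PP\setminus\SSS$ apart. Here, a call chain is a walk in the graph, and $\SSS$
does not occur in the estimate.
\item For rule overlap instantiation, it maintains a third invariant and selects
each new ADP by a case analysis of the later steps. Here, the current redex
determines the choice.
\end{itemize}
The arguments in \cite{KSG25} for usable rules and knowledge propagation are short,
but they appeal informally to the origin of redexes. Lemmas~\ref{lem:caller}
and~\ref{lem:count} supply these facts too. The ranking argument and the
bookkeeping for proof trees are essentially the same in both proofs.

\section{Conclusion}

We proved the ADP framework for expected complexity sound by tracing each step to
its caller. The two restrictions of the framework have clear roles in this proof:
basic start terms ensure that callers exist, and the innermost strategy gives
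\eqref{eq:N}. An extension to full rewriting would have to follow redexes that are
moved or copied by substitutions.

\appendix
\section{Proofs}\label{app}

App.~\ref{app:main} proves the main theorem, and App.~\ref{app:proc} treats the
individual processors.

\subsection{Callers, Chain Criterion, and Framework}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:caller} (Caller Lemma)]
By the choice of $u$, every step strictly between $u$ and $v$ is parallel to
$\pi_v$ or lies in $\Arg(v)$. Such steps neither create nor delete the position
$\pi_v$. They leave its symbol unchanged, except that an argument step with flag
$\false$ erases its annotation.

Up to annotations, the subterm at $\pi_v$ directly after $u$ is
$(\flat(r_v)\sigma_u)|_{\rho_v}$, and $\Arg(v)$ rewrites it to the redex of $v$. So
it is not a normal form, and \eqref{eq:N} gives (a). Directly after $u$, its root
is annotated iff $u$ is an a-step and $r_v$ is annotated at $\rho_v$. This gives
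the first claim of (b). The second follows along the call chain, since the root is
an a-step.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:chain} (Chain Criterion)]
Erasing annotations and flags is a bijection from the $\AR$-chain trees starting
with $t^\sharp$ to the RSTs starting with $t$, and it preserves probabilities. By
Lemma~\ref{lem:caller}(a), $r_v$ has a defined symbol at $\rho_v$ for each non-root
step $v$. In $\AR$, all such symbols are annotated and all flags are $\true$. So
every step is intact, and by Lemma~\ref{lem:caller}(b) every step is an a-step.
Thus, corresponding trees have the same expected derivation length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count} (Counting Calls)]
Fix $u\in X$, a child $w$ of $u$, and an annotated position $\rho$ of the
right-hand side belonging to $w$. Consider the steps $v$ in the subtree at $w$ with
caller $u$ and $\rho_v=\rho$. No two lie on one branch: they have the same
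position, so $u$ could not be the caller of the later one.

Nodes of the subtree at $w$, no two of which lie on one branch, have total
probability at most $p_w$. (This is Kraft's inequality. For finite sets it follows
by induction on the depth, as the probabilities of the children sum to that of the
parent. Then take the supremum.) By Lemma~\ref{lem:caller}(b), every step in $X'$
belongs to some such triple $(u,w,\rho)$. Summing over $\rho$, $w$, and $u$ gives
$p(X')\le d\cdot p(X)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main} (Soundness of the ADP Framework)]
(a) The one-node tree with problem $\pr{\AR,\AR}$ is well formed. Expand a leaf $x$
of any well-formed tree by a sound processor. The new leaves satisfy (W1) trivially
and (W2) by (S2). At old nodes $h$ is unchanged, so (W2) persists. Condition (W1)
is affected only at nodes $y$ on the path to $x$, where the maximum
$h(y)\oplus m(y)$ loses the complexity of the problem at $x$. By (S1), this
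complexity is bounded by the labels on the path to $x$ (including its new label)
and the complexities of the new leaves. All of these occur in the new maximum.

(b) The complexity of the problem at a leaf is at most the label of that leaf. So
(W1) at the root bounds $\io{\AR,\AR}$ by the largest label. Now apply
Thm.~\ref{thm:chain}.
\end{proof}

\subsection{Processors}\label{app:proc}

\begin{proof}[Proof of Lemma~\ref{lem:crit} (Soundness Criteria)]
At any node $x$ carrying $\pr{\PP,\SSS}$ in a well-formed tree, (W2) gives
$\io{\PP,\KK}\sqsubseteq h(x)$.

(i) We get $\io{\PP,\XX}\sqsubseteq h(x)\oplus c$. Then (S1) follows from
$\SSS\subseteq\XX\cup(\SSS\setminus\XX)$, and (S2) from
$\PP\setminus(\SSS\setminus\XX)\subseteq\KK\cup\XX$.

(ii) Relabel a $\PP_i$-chain tree by replacing each ADP by one of $\PP$ that it
weakens, chosen from $\KK$ for the ADPs outside $\SSS_i$. Intact steps stay intact,
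so a-steps stay a-steps by Lemma~\ref{lem:caller}(b). Hence
$\io{\PP_i,\PP_i\setminus\SSS_i}\sqsubseteq\io{\PP,\KK}\sqsubseteq h(x)$, which is
(S2). With \eqref{eq:star} we obtain (S1):
\[
\io{\PP,\SSS}\sqsubseteq\io{\PP,\PP}\sqsubseteq\max_i\io{\PP_i,\PP_i}
\sqsubseteq h(x)\oplus\max_i\io{\PP_i,\SSS_i}.\qedhere
\]
\end{proof}

In Thms.~\ref{thm:ur}, \ref{thm:dg}, and~\ref{thm:roi}, every ADP is replaced by
weakenings of itself, one of which has the same left-hand side. The replacements of
ADPs from $\SSS$ all belong to the new second component. So the syntactic
conditions of Lemma~\ref{lem:crit}(ii) hold, and only \eqref{eq:star} remains to be
shown. If there is just one new problem, then by Lemma~\ref{lem:caller}(b) it
suffices to relabel each $\PP$-chain tree so that intact steps stay intact.

\begin{proof}[Proof of Thm.~\ref{thm:ur} (Usable Rules Processor)]
Let $v$ be an intact step with caller $u$. We show by induction along the branch
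that $\alpha_w$ is usable for each $w\in\Arg(v)$. Its flag is $\true$, as $v$ is
intact. Since $\pi_u\le\pi_v<\pi_w$, the caller of $w$ is $u$ or a later step. A
later caller has a position comparable with $\pi_v$, so it lies in $\Arg(v)$.

By Lemma~\ref{lem:caller}(a), the root of $\ell_w$ therefore occurs in $r_v$
strictly below the annotated position $\rho_v$, or in a right-hand side of an
earlier argument step. In both cases it is usable. Hence $v$ stays intact when the
non-usable ADPs receive the flag $\false$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge} (Calls Follow Edges)]
Let $u$ be the caller of $v$. All argument steps of $v$ have the flag $\true$. So
by Lemma~\ref{lem:caller}(a), $s_v^\sharp\sigma_u$ rewrites to
$\ell_v^\sharp\sigma_v$ with $\np(\PP)$. These steps are innermost, because normal
forms of $\PP$ are normal forms of $\np(\PP)$. Finally,
$\ell_u\sigma_u,\ell_v\sigma_v\in\ANF$.
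\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:dg} (Dependency Graph Processor)]
Let $\T$ be a $\PP$-chain tree, and let $\T_\JJ$ be its relabeling by
$\alpha\mapsto\alpha|_\JJ$. For an a-step $v$ with call chain $v_0,\dots,v_n$,
Lemma~\ref{lem:edge} shows that $D(v_1),\dots,D(v_n)$ is a walk in the dependency
graph. Let $Y$ consist of the root and all other a-steps $v$ for which $D(v)$
reaches an SCC.

For a non-root $v\in Y$, the nodes of its walk and of that SCC are pairwise
comparable and all reach the SCC. So they lie in some SCC-prefix $\JJ$. Then the
whole call chain stays intact in $\T_\JJ$, and $v$ is an a-step there. Thus
\[
p(Y)\le1+\sum_\JJ\edl_{\pr{\PP|_\JJ,\PP|_\JJ}}(\T_\JJ).
\]
For an arbitrary a-step $v$, let $v_i$ be the last member of its call chain in $Y$.
The pairs $D(v_{i+1}),\dots,D(v_n)$ are distinct, since a repeated pair would lie
in an SCC. So $n-i\le M$, where $M$ is the number of nodes of the graph. Iterating
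Lemma~\ref{lem:count} gives
\[
\edl_{\pr{\PP,\PP}}(\T)\le(1+d+\dots+d^M)\cdot p(Y).
\]
The factor depends only on $\PP$, so the two inequalities imply \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rp} (Reduction Pair Processor)]
Evaluate all polynomials with the variables set to $0$. For a step from $s$ at
position $\pi$ with results $t_1,\dots,t_k$, we claim that
$\I_\Sigma(s)\ge\sum_jp_j\,\I_\Sigma(t_j)$, with margin $\eta$ for an a-step using
$\PP_>$. Group the summands of $\I_\Sigma$ by their position.
\begin{itemize}
\item Those parallel to $\pi$ do not change.
\item Those strictly above $\pi$ vanish if the flag is $\false$. Otherwise, by
multilinearity, each has the form $A+B\cdot\I(\ell\sigma)$ with $A,B\ge0$ and
becomes $A+B\cdot\I(\flat(r_j)\sigma)$. By (1), it does not grow in expectation.
\item Those at or below $\pi$ vanish unless the step is an a-step. In that case
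they sum to at least $\I(\ell^\sharp\sigma)$ and are replaced by
$\I_\Sigma(r_j\sigma)$, so (2) applies.
\end{itemize}
Take a chain tree $\T$ starting with $t^\sharp$. Multiply the inequality for each
step $v$ by $p_v$ and sum over all steps of depth below $n$. The sum telescopes.
As $\I_\Sigma\ge0$, letting $n\to\infty$ yields
$\eta\cdot\edl_{\pr{\PP,\PP_>}}(\T)\le\I(t^\sharp)$.

For a CPI, constructor terms $s$ satisfy $\I(s)\in O(|s|)$, and so
$\I(t^\sharp)\in O(|t|^a)$. In general, let $C\ge1$ bound the sum of the
coefficients of every $\I_f$. Multilinearity gives
$\I_f(x_1,\dots,x_k)\le C\prod_i\max(1,x_i)$, hence $\I(t^\sharp)\le C^{|t|}$ by
induction on terms. Thus $\io{\PP,\PP_>}\sqsubseteq c$, and
Lemma~\ref{lem:crit}(i) applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:kp} (Knowledge Propagation Processor)]
By Lemmas~\ref{lem:caller}(b) and~\ref{lem:edge}, the caller of a non-root a-step
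using $\alpha$ is an a-step using an ADP from $\Pre(\alpha)\subseteq\PP\setminus\SSS$.
Lemma~\ref{lem:count} gives
$\edl_{\pr{\PP,\{\alpha\}}}(\T)\le1+d\cdot\edl_{\pr{\PP,\PP\setminus\SSS}}(\T)$ for
every chain tree $\T$. Now apply Lemma~\ref{lem:crit}(i).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:pr} (Probability Removal Processor)]
A $\PP$-chain tree is now a single branch with all probabilities equal to $1$.
Label each a-step $v$ by $(\dt(\alpha_v),\sigma_v)$ and make it a child of its
caller. Distinct children $v$ of a step have distinct positions $\rho_v$, as in the
proof of Lemma~\ref{lem:count}. The required normal forms and reductions are those
in the proof of Lemma~\ref{lem:edge}. So this is a tuple tree, and at least
$\edl_{\pr{\PP,\SSS}}(\T)$ of its nodes have tuples from $\dt(\SSS)$, where $\T$ is
the given chain tree. This proves the inequality and hence (S1). Condition (S2) is
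vacuous.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:roi} (Rule Overlap Instantiation Processor)]
Relabel a step $u$ using $\alpha$ by $\alpha\delta_i$ if $\ell\sigma_u$ is an
instance of some $\ell\delta_i$, and by $\alpha_0$ otherwise. No flag changes, and
only $\alpha_0$ lacks annotations. So it suffices to show that $s_v$ is not
captured if $v$ is intact and its caller $u$ receives $\alpha_0$.

By Lemma~\ref{lem:caller}(a), $s_v\sigma_u$ is not a normal form, so it contains a
redex $\ell'\sigma'\in\ANF$, where we rename $\ell'$ apart from $\ell$. By
\eqref{eq:N}, this redex is at a non-variable position $\tau$ of $s_v$. Together,
$\sigma_u$ and $\sigma'$ unify $s_v|_\tau$ and $\ell'$, so they form an instance of
a most general unifier $\gamma$. The terms $\ell\gamma$ and $\ell'\gamma$ have the
instances $\ell\sigma_u,\ell'\sigma'\in\ANF$, so they are in $\ANF$ themselves.
Thus $\gamma$ is a narrowing substitution of $s_v$. If $s_v$ were captured, then
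$\ell\gamma$, and hence $\ell\sigma_u$, would be an instance of some
$\ell\delta_i$. This contradicts the choice of $\alpha_0$ for $u$.
\end{proof}

\end{document}
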